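\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bra}[1]{\langle {#1} \vert}
\newcommand{\ket}[1]{\vert {#1} \rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\perr}{p_{\mathrm{err}}}

\begin{document}

\title{Maximal trace distance between isoenergetic bosonic states in the presence of loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well two states of the electromagnetic field with mean photon number $E$ can be distinguished after a pure loss channel of transmissivity $\eta$, for any number of modes. For Gaussian states, pure or mixed, we obtain the exact minimal output fidelity and all pairs that attain it. At $\eta=1$ this settles the multimode problem left open by Volkoff. We then remove the Gaussian assumption. For $0<\eta<1$, the minimal error probability over all pairs of quantum states is $\exp[-4\eta E/(1-\eta)+\mathcal{O}(E^{1/3})]$. The lower bound holds at every energy and does not depend on the number of modes, and the exponent is attained by an explicit non-Gaussian pair in a single mode. The best Gaussian exponent per photon is $\max\{8\eta/(2-\eta),2\eta/(1-\eta)\}$, which is strictly smaller. For $\eta<2/3$ it cannot be reached by two Gaussian states with the same covariance matrix.
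\end{abstract}
\maketitle

\section{Introduction\label{sec:intro}}

A bit encoded in two equiprobable states $\rho_1,\rho_2$ can be read with error probability \cite{helstrom}
\begin{equation}
\perr(\rho_1,\rho_2)=\frac12-\frac14\Vert\rho_1-\rho_2\Vert_1 ,
\end{equation}
and no measurement does better. For bosonic signals, it is natural to ask how small $\perr$ can be made with a given mean photon number $E$. Volkoff \cite{volkoff} showed that two Gaussian states of one mode have fidelity at least $e^{-4E(E+1)}$, with equality for a pair of oppositely displaced squeezed states. For several modes he obtained the same value, with $E$ the total energy, assuming that the two states are \textit{isocovariant}, i.e., have equal covariance matrices. He suggested that this assumption can be dropped, and left the general case open as his problem (P2).

Squeezed binary signals have a long history \cite{shapiro,paris}. Their performance under noise and loss was analyzed in Ref.~\cite{chesi} and measured in Ref.~\cite{walsh}, and nearly optimal receivers were designed in Ref.~\cite{bai}. These works optimize within a prescribed family of signals. To our knowledge, the optimum in the presence of loss has not been determined, either over all Gaussian pairs or over all pairs of states. The latter problem is trivial without loss, because orthogonal states are available. With loss, it asks for the ultimate energy cost of sending one bit reliably.

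To fix the notation, let $\mathcal{H}_M$ be the Fock space of $M$ modes, with total number operator $\hat n$, quadratures $R=(q_1,p_1,\ldots,q_M,p_M)$, and $[R_i,R_j]=i\Delta_{ij}$. A state has mean vector $m=\langle R\rangle$ and covariance matrix $V_{ij}=\langle\{R_i-m_i,R_j-m_j\}\rangle$. The vacuum has $V=I$, and
\begin{equation}
\langle\hat n\rangle=\tfrac14\Tr(V-I)+\tfrac12\Vert m\Vert^2 .\label{eqn:energy}
\end{equation}
A Gaussian state is pure if and only if $\Delta V\Delta^T=V^{-1}$ \cite{holevo}. The pure loss channel $\Phi_\eta$ mixes each mode with vacuum on a beam splitter of transmissivity $\eta\in(0,1]$. Throughout,
\begin{equation}
\gamma:=1-\eta,\qquad \kappa:=\gamma/\eta .
\end{equation}
The channel maps $m\mapsto\sqrt\eta\,m$ and $V\mapsto W:=\eta V+\gamma I$, and it commutes with passive linear optics.

The fidelity is $F(\rho_1,\rho_2)=\Vert\sqrt{\rho_1}\sqrt{\rho_2}\Vert_1^2$. Its square root is jointly concave and does not decrease under partial traces \cite{holevo}. Moreover \cite{fuchs},
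\begin{equation}
\perr\ge\tfrac12\big(1-\sqrt{1-F}\big)\ge\tfrac14F,\label{eqn:fvg}
\end{equation}
with equality in the first step for pure states. For Gaussian states \cite{banchi},
\begin{equation}
F=F_0(V_1,V_2)\,e^{-(m_1-m_2)^T(V_1+V_2)^{-1}(m_1-m_2)},\label{eqn:gaussfid}
\end{equation}
where $F_0$ is the fidelity of the centered states. If both states are pure, then $F_0=\det[(V_1+V_2)/2]^{-1/2}$.

Write $E_j=\tr\,\hat n\rho_j$. We define
\begin{equation}
p_{\min}(E,\eta):=\inf\big\{\perr(\Phi_\eta(\rho_1),\Phi_\eta(\rho_2)):\ M\ge1,\ E_1+E_2\le2E\big\},
\end{equation}
and we let $p^G_{\min}(E,\eta)$ be the same infimum over Gaussian inputs. The pairs that attain our bounds occupy one mode and can be taken to have $E_1=E_2=E$. All three theorems therefore hold also for each fixed $M$ and under the isoenergetic constraint. Logarithms are natural, and constants in $\mathcal{O}(\cdot)$ depend only on $\eta$.

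The paper is organized as follows. Section \ref{sec:fid} gives the exact minimal output fidelity of Gaussian pairs (Theorem 1), which solves (P2) at $\eta=1$. Section \ref{sec:all} gives the exponent of $p_{\min}$ (Theorem 2), and Section \ref{sec:gauss} gives that of $p^G_{\min}$ (Theorem 3). Section \ref{sec:appl} contains applications.

\section{Minimal fidelity between isoenergetic multimode Gaussian states\label{sec:fid}}

Energy can lower the fidelity (\ref{eqn:gaussfid}) in three ways: by separating the means, by squeezing both states along their separation, or by making the covariance matrices differ. Squeezing one quadrature to variance $1/d$ costs $(d-1)^2/4d$ photons. Lemma 1 bounds what can be gained from the remaining energy in the covariance matrices.

\textbf{Lemma 1.} \textit{Let $V_1,V_2$ be covariance matrices of pure $M$-mode Gaussian states, and let $\bar V=(V_1+V_2)/2$. Define $d\ge1$ and $X$ by}
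\begin{equation}
\frac1d=\min\{1,\lambda_{\min}(\bar V)\},\qquad X=\Tr(\bar V-I)-\frac{(d-1)^2}{d}.
\end{equation}
\textit{Then $X\ge0$, and the output covariance matrices $W_j=\eta V_j+\gamma I$ satisfy}
\begin{equation}
-\log F_0(W_1,W_2)\le\eta X.\label{eqn:lem1}
\end{equation}
\textit{If $X=0$, then $V_1=V_2$, and a passive transformation brings this matrix to $\mathrm{diag}(1/d,d,1,\ldots,1)$.}

\textbf{Proof.} For a pure covariance matrix $V$, put $S=V^{1/2}$ and $Z=z(V)$, where $z(v)=(v^{1/2}-v^{-1/2})/2$. Conjugation by $\Delta$ maps $S\mapsto S^{-1}$ and $Z\mapsto-Z$. It follows that the symmetric matrix
\begin{equation}
T=\begin{pmatrix}\sqrt\eta\,S&\sqrt\gamma\,I\\ \sqrt\gamma\,I&-\sqrt\eta\,S^{-1}\end{pmatrix}
\end{equation}
is symplectic for $\Delta\oplus\Delta$. Hence
\begin{equation}
\Gamma(V):=T^2=\begin{pmatrix}\eta V+\gamma I&2\sqrt{\eta\gamma}\,Z\\2\sqrt{\eta\gamma}\,Z&\eta V^{-1}+\gamma I\end{pmatrix}
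\end{equation}
is the covariance matrix of a purification of the output state, and $\Gamma(V)^{-1}=\Gamma(V^{-1})$.

Let bars denote averages over $j=1,2$, and let $V_0$ be any pure covariance matrix, with $Z_0=z(V_0)$. We use monotonicity of the fidelity, $\det\Gamma(V_0)=1$, and $\log x\le x-1$ to obtain
\begin{align}
-\log F_0(W_1,W_2)&\le\tfrac12\log\det\bar\Gamma\le\tfrac12\Tr\big(\Gamma(V_0^{-1})\bar\Gamma-I\big)\nonumber\\
&=\eta^2\,\Tr(V_0^{-1}\bar V-I)+\eta\gamma\big[\Tr(V_0-I)+\Tr(\bar V-I)-4\Tr Z_0\bar Z\big].\label{eqn:twoterms}
\end{align}
In the last step, the two diagonal blocks contribute equally, as is seen by conjugating with $\Delta$. Since $\eta^2+\eta\gamma=\eta$, it suffices to choose $V_0$ so that the first trace and the square bracket are both at most $X$.

If $d=1$, take $V_0=I$. Both quantities then equal $X$. If $d>1$, choose a unit vector $e$ with $\bar Ve=e/d$, put $e'=\Delta e$, and let $P$ project onto the orthogonal complement of $e$ and $e'$. Take
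\begin{equation}
V_0=d^{-1}ee^T+d\,e'e'^T+P,
\end{equation}
so that $\Tr(V_0-I)=(d-1)^2/d$. Put $b=e'^T\bar Ve'$ and $y=\Tr P(\bar V-I)$. Because $e'^TV_je'=e^TV_j^{-1}e\ge1/(e^TV_je)$, convexity gives $b\ge d$. Because $P$ commutes with $\Delta$, we have $\Tr P(V_j-I)=2\Tr PZ_j^2$, so $y\ge0$. Therefore
\begin{equation}
\Tr(V_0^{-1}\bar V-I)=\frac{b-d}{d}+y\le(b-d)+y=X.
\end{equation}
Next, $z$ is concave, so Jensen's inequality gives $e^T\bar Ze\le z(e^T\bar Ve)=-z(d)$. Also $e'^T\bar Ze'=-e^T\bar Ze$ and $Z_0=z(d)(e'e'^T-ee^T)$. Thus
\begin{equation}
\Tr Z_0\bar Z\ge2z(d)^2=\tfrac12\Tr(V_0-I),
\end{equation}
and the square bracket in (\ref{eqn:twoterms}) is at most $X$. This proves (\ref{eqn:lem1}).

Finally, in both cases $0\le\log\det\bar V\le\Tr(V_0^{-1}\bar V-I)\le X$. The first inequality is strict unless $V_1=V_2$, by strict concavity of $\log\det$. The second is strict unless $\bar V=V_0$. $\square$

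We can now solve the Gaussian fidelity problem, for mixed as well as pure inputs.

\textbf{Theorem 1.} \textit{Let $E>0$ and $0<\eta\le1$, and let $d_E>1$ be the positive solution of}
\begin{equation}
\kappa(d_E^2-1)+2(d_E-1)=4E.\label{eqn:dE}
\end{equation}
\textit{For every $M$, any two $M$-mode Gaussian states with $E_1+E_2\le2E$ satisfy}
\begin{equation}
F(\Phi_\eta(\rho_1),\Phi_\eta(\rho_2))\ge e^{1-d_E^2}.
\end{equation}
\textit{Equality holds if and only if, up to a common passive unitary, both states have covariance matrix $\mathrm{diag}(1/d_E,d_E,1,\ldots,1)$ and their means are $\pm(x_E,0,\ldots,0)$, where $x_E^2=2E-(d_E-1)^2/2d_E$.}

\textbf{Proof.} By Williamson's theorem, the covariance matrix of $\rho_j$ is $V_j+N_j$, with $V_j$ pure and $N_j\ge0$. So $\rho_j$ is a mixture of pure Gaussian states with covariance matrix $V_j$ and a random mean $\xi_j$, which is normal with expectation $m_j$ and covariance $N_j/2$. Take $\xi_1,\xi_2$ independent. Define $d$ and $X$ from $V_1,V_2$ as in Lemma 1, and put
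\begin{equation}
c=(d^{-1}+\kappa)^{-1},\qquad \nu=\tfrac12\Tr(N_1+N_2).
\end{equation}
Then $W_1+W_2\ge(2\eta/c)I$. Joint concavity of $\sqrt F$, Jensen's inequality, Eq.~(\ref{eqn:gaussfid}) and Lemma 1 give
\begin{equation}
-\log F\le\eta X+\frac c2\,\mathbb{E}\Vert\xi_1-\xi_2\Vert^2=\eta X+\frac c2\big(\Vert m_1-m_2\Vert^2+\nu\big).\label{eqn:jensen}
\end{equation}
By Eq.~(\ref{eqn:energy}), the energy constraint reads
\begin{equation}
\frac{(d-1)^2}{d}+X+\nu+\frac12\Vert m_1-m_2\Vert^2+\frac12\Vert m_1+m_2\Vert^2\le4E.
\end{equation}
Eq.~(\ref{eqn:dE}) implies the identity
\begin{equation}
c\Big(4E-\frac{(d-1)^2}{d}\Big)=d_E^2-1-\frac{(d-d_E)^2}{1+\kappa d}.\label{eqn:square}
\end{equation}
Combining the last three displays, we obtain
\begin{equation}
-\log F\le d_E^2-1-\frac{(d-d_E)^2}{1+\kappa d}-(c-\eta)X-\frac c2\big(\nu+\Vert m_1+m_2\Vert^2\big).
\end{equation}
Here $c\ge(1+\kappa)^{-1}=\eta$, with strict inequality when $d>1$. The bound follows.

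Equality forces $d=d_E$, $X=\nu=0$, $m_1=-m_2$, and saturation of the energy constraint. Lemma 1 then fixes the covariance matrices. Equality in (\ref{eqn:jensen}) forces $m_1-m_2$ to lie along the squeezed quadrature. Conversely, Eq.~(\ref{eqn:square}) at $d=d_E$ shows that $x_E^2>0$ and that the stated pair has $-\log F=2cx_E^2=d_E^2-1$. $\square$

At $\eta=1$ we have $d_E=2E+1$, and the optimal pair is pure. Eq.~(\ref{eqn:fvg}) then gives
\begin{equation}
p^G_{\min}(E,1)=\tfrac12\Big(1-\sqrt{1-e^{-4E(E+1)}}\Big).
\end{equation}
Replacing $E$ by $ME$ solves problem (P2) of Ref.~\cite{volkoff} and shows that the pairs found there are the only optimal ones. For $\eta<1$, Eq.~(\ref{eqn:dE}) gives
\begin{equation}
d_E^2-1=4E/\kappa-\mathcal{O}(\sqrt E)\qquad(E\to\infty).\label{eqn:largeE}
\end{equation}
The quadratic scaling thus turns into linear scaling at $E\sim1/\kappa$.

\section{Maximal trace distance between arbitrary isoenergetic states after loss\label{sec:all}}

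From now on $0<\eta<1$. We first show that no pair of states improves on the leading term in (\ref{eqn:largeE}). The proof embeds the channel in a holomorphic family of contractions and applies Hadamard's three-lines theorem. A related use of complex analysis appears in the classical problem of population recovery from lossy samples \cite{moitra,psw}, where Polyanskiy, Suresh and Wu obtained a sharp exponent from the three-lines theorem. The task here is to find a family of maps that controls coherences with constants independent of $M$.

\textbf{Lemma 2.} \textit{For every $M$ and any two states on $\mathcal{H}_M$ with finite energies $E_1,E_2$,}
\begin{equation}
F(\Phi_\eta(\rho_1),\Phi_\eta(\rho_2))\ge\exp\Big[-\frac{\eta}{1-\eta}\big(\sqrt{E_1}+\sqrt{E_2}\big)^2\Big].\label{eqn:lem2}
\end{equation}

\textbf{Proof.} Put $t=1/\kappa$, so that $1+t=1/\gamma$. Fix $\lambda>0$, and put $\mu=(1+\lambda)/2$ and $\mu'=(1+\lambda^{-1})/2$. Note that $\mu=\lambda\mu'$ and $\mu+\mu'=2\mu\mu'$. It suffices to prove
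\begin{equation}
-\log\sqrt F\le t(\mu E_1+\mu'E_2),\label{eqn:linear}
\end{equation}
since optimizing over $\lambda$ gives (\ref{eqn:lem2}). The right side is linear in each state. By joint concavity of $\sqrt F$ and Jensen's inequality, we may therefore assume $\rho_j=\ket{\psi_j}\bra{\psi_j}$.

We begin by constructing the contractions. For $\alpha\in\mathbb{C}^M$, let $\ket{e_\alpha}=e^{\alpha\cdot a^\dagger}\ket0$ be the unnormalized coherent vector. For complex $u,r$ with $|u|^2+|r|^2\le1$, define $J_{u,r}\ket{e_\alpha}=\ket{e_{u\alpha}}\otimes\ket{e_{r\alpha}}$. This map extends to a contraction $\mathcal{H}_M\to\mathcal{H}_M\otimes\mathcal{H}_M$, because $J_{u,r}^\dagger J_{u,r}=(|u|^2+|r|^2)^{\hat n}$. Call a triple $(u,v,w)\in\mathbb{C}^3$ \textit{admissible} if
\begin{equation}
|u|,|v|\le1,\qquad|w|^2\le(1-|u|^2)(1-|v|^2).
\end{equation}
In that case we can write $w=rr'$ with $|u|^2+|r|^2\le1$ and $|v|^2+|r'|^2\le1$. The map
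\begin{equation}
\Lambda_{u,v,w}(Y)=\tr_2\big[J_{u,r}\,Y\,J_{v^*,r'^*}^\dagger\big]
\end{equation}
is a contraction in trace norm, and
\begin{equation}
\Lambda_{u,v,w}\big(\ket{e_\alpha}\bra{e_\beta}\big)=e^{w\,\beta^*\cdot\alpha}\,\ket{e_{u\alpha}}\bra{e_{v^*\beta}}.\label{eqn:dyad}
\end{equation}
These dyads span a dense subspace of the trace class. Hence $\Lambda_{u,v,w}$ does not depend on the factorization of $w$, and
\begin{equation}
\Lambda_{u',v',w'}\circ\Lambda_{u,v,w}=\Lambda_{uu',\,vv',\,w+uvw'}.\label{eqn:compose}
\end{equation}
The beam splitter isometry is $J_{\sqrt\eta,\sqrt\gamma}$, and the channel to the environment is $\Lambda_{\sqrt\gamma,\sqrt\gamma,\eta}$. With $Y=\ket{\psi_1}\bra{\psi_2}$, Uhlmann's theorem \cite{uhlmann} gives
\begin{equation}
\sqrt F=\Vert\Lambda_{\sqrt\gamma,\sqrt\gamma,\eta}(Y)\Vert_1.\label{eqn:uhlmann}
\end{equation}

Now, for $\mathrm{Re}\,\zeta\ge0$, define
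\begin{equation}
u=\frac1{1+\mu\zeta},\quad v=\frac1{1+\mu'\zeta},\quad w=(1-u)(1-v)=\mu\mu'\zeta^2uv,\qquad H(\zeta)=\bra{\psi_1}\Lambda_{u,v,w}(Y)\ket{\psi_2}.
\end{equation}
The triple is admissible, since $|u|^2+|1-u|^2\le1$ and likewise for $v$. Thus $|H|\le1$. Approximating $Y$ by finite combinations of the dyads in (\ref{eqn:dyad}) expresses $H$ as a uniform limit of holomorphic functions. So $H$ is holomorphic for $\mathrm{Re}\,\zeta>0$ and continuous up to the boundary.

Consider the line $\mathrm{Re}\,\zeta=t$. Put $u'=u/\sqrt\gamma$, $v'=v/\sqrt\gamma$, $w'=(w-\eta)/\gamma$, and $B=\mu\mu'|\zeta|^2+t$. Using $\zeta-2t=-\zeta^*$, we find
\begin{align}
1-|u'|^2&=|u|^2\big(|1+\mu\zeta|^2-1-t\big)=\lambda B|u|^2,\nonumber\\
1-|v'|^2&=|v|^2\big(|1+\mu'\zeta|^2-1-t\big)=\lambda^{-1}B|v|^2,\\
w'&=uv\big(\mu\mu'\zeta(\zeta-2t)-t\big)=-Buv.\nonumber
\end{align}
So $(u',v',w')$ is admissible, and (\ref{eqn:compose}) gives $\Lambda_{u,v,w}=\Lambda_{u',v',w'}\circ\Lambda_{\sqrt\gamma,\sqrt\gamma,\eta}$. By (\ref{eqn:uhlmann}), $|H|\le\sqrt F$ on this line. The three-lines theorem now yields
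\begin{equation}
|H(x)|\le(\sqrt F)^{x/t},\qquad0<x<t.\label{eqn:threelines}
\end{equation}

It remains to bound $H(x)$ from below for small $x>0$. Write $J_{u,1-u}\ket{\psi_1}=u^{\hat n}\ket{\psi_1}\otimes\ket0+\ket{\chi_1}$, where $\chi_1$ is orthogonal to the vacuum of the second factor. The mean value theorem gives
\begin{equation}
\Vert\chi_1\Vert^2=\big\langle(u^2+(1-u)^2)^{\hat n}-u^{2\hat n}\big\rangle_{\psi_1}\le(1-u)^2E_1\le\mu^2x^2E_1.
\end{equation}
Define $\chi_2$ in the same way from $v$ and $\psi_2$. The cross terms vanish under $\tr_2$. Therefore, by Jensen's inequality,
\begin{equation}
|H(x)|\ge\langle u^{\hat n}\rangle_{\psi_1}\langle v^{\hat n}\rangle_{\psi_2}-\Vert\chi_1\Vert\Vert\chi_2\Vert\ge e^{-x(\mu E_1+\mu'E_2)}-\mu\mu'x^2\sqrt{E_1E_2}.
\end{equation}
Insert this in (\ref{eqn:threelines}), take logarithms, divide by $x$, and let $x\to0$. The result is (\ref{eqn:linear}). $\square$

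A small fidelity does not by itself give an equally small error probability. The outputs are mixed, and $\perr$ can then be closer to $\sqrt F$ than to $F$. Kennedy's receiver \cite{kennedy} avoids this for coherent states by projecting onto one of the two outputs, which is pure. We seek a signal that is sharply localized in $q$, but whose output still lies in a proper subspace. A periodic function under an envelope of exactly the vacuum width has this property.

\textbf{Lemma 3.} \textit{Let $g(x)=e^{-(x-x_c)^2/2}h(x)$ be a normalized single-mode wavefunction, where $h$ has period $L$. For every single-mode state $\rho$,}
\begin{equation}
\perr\big(\Phi_\eta(\rho),\Phi_\eta(\ket g\bra g)\big)\le\tfrac12\,e^{(1+2\kappa)L^2}\,\big\langle e^{-2L(q-x_c)}\big\rangle_\rho.\label{eqn:lem3}
\end{equation}

\textbf{Proof.} After the beam splitter, the joint wavefunction of output and environment is
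\begin{equation}
\pi^{-1/4}\,e^{-(x-\sqrt\eta x_c)^2/2}\,e^{-(y-\sqrt\gamma x_c)^2/2}\,h(\sqrt\eta\,x+\sqrt\gamma\,y).
\end{equation}
Put $\ell=L/\sqrt\eta$. Let $\Pi$ project onto the closed subspace of those $\psi\in L^2(\mathbb{R})$ for which $e^{(x-\sqrt\eta x_c)^2/2}\psi(x)$ has period $\ell$. For almost every $y$, the function above lies in this subspace. The measurement $\{\Pi,I-\Pi\}$ therefore never errs on the signal $g$, and $\perr\le\frac12\tr\,\Pi\,\Phi_\eta(\rho)$.

Let $A=\exp[\ell(q-\sqrt\eta x_c)-\ell^2/2]$. Every $\psi$ in the subspace satisfies $(A\psi)(x)=\psi(x-\ell)$, so $\Vert A\psi\Vert=\Vert\psi\Vert$. For $\varphi$ in the domain of $A^{-1}$, it follows that $|\langle\psi|\varphi\rangle|\le\Vert\psi\Vert\Vert A^{-1}\varphi\Vert$. Hence $\Vert\Pi\varphi\Vert\le\Vert A^{-1}\varphi\Vert$, i.e., $\Pi\le A^{-2}$ as quadratic forms. The output quadrature is $\sqrt\eta\,q$ plus an independent centered normal variable of variance $\gamma/2$. Thus
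\begin{equation}
\tr\,A^{-2}\Phi_\eta(\rho)=e^{(1+\gamma)\ell^2}\big\langle e^{-2L(q-x_c)}\big\rangle_\rho,
\end{equation}
and $(1+\gamma)\ell^2=(1+2\kappa)L^2$. $\square$

To use Lemma 3, we take $h$ to be a comb of narrow peaks, as in the states of Gottesman, Kitaev and Preskill \cite{gkp}, but with a period of order $\sqrt E$. One peak then carries almost all of the norm, while the envelope is centered almost half a period away from it. This offset costs almost no energy, and it cancels the factor $e^{L^2}$ in (\ref{eqn:lem3}).

\textbf{Theorem 2.} \textit{Let $0<\eta<1$. For every $E>0$,}
\begin{equation}
p_{\min}(E,\eta)\ge\tfrac12\Big(1-\sqrt{1-e^{-4\eta E/(1-\eta)}}\Big).\label{eqn:thm2a}
\end{equation}
\textit{As $E\to\infty$,}
\begin{equation}
-\log p_{\min}(E,\eta)=\frac{4\eta}{1-\eta}\,E+\mathcal{O}(E^{1/3}),\label{eqn:thm2b}
\end{equation}
\textit{and this is attained by pairs of pure, isoenergetic, single-mode states.}

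\textbf{Proof.} Inequality (\ref{eqn:thm2a}) follows from Lemma 2 and (\ref{eqn:fvg}). It gives $-\log p_{\min}\le4E/\kappa+\log4$.

For the other direction, fix a smooth, real, even function $\phi$ supported in $[-1,1]$ with $\Vert\phi\Vert=1$. Let $\phi_\epsilon(x)=\epsilon^{-1/2}\phi(x/\epsilon)$. For large $E$, set
\begin{equation}
\epsilon=E^{-1/6},\quad x_0=\sqrt{2E-\Vert\phi'\Vert^2E^{1/3}},\quad L=\frac{2x_0-3\epsilon}{2\kappa},\quad x_c=-x_0-\frac L2+2\epsilon.
\end{equation}
We may assume $L\ge4\epsilon$. With $y_k=x+x_0-kL$, the two signals are
\begin{equation}
f(x)=\phi_\epsilon(x-x_0),\qquad g(x)=\frac1{\mathcal N}\sum_{k\in\mathbb{Z}}\phi_\epsilon(y_k)\,e^{-\frac12k(k+1)L^2-kL(y_k-2\epsilon)},\label{eqn:comb}
\end{equation}
where $\mathcal N$ normalizes $g$. The state $g$ has the form required in Lemma 3, because
\begin{equation}
e^{(x-x_c)^2/2}g(x)=\frac1{\mathcal N}\sum_{k\in\mathbb{Z}}\phi_\epsilon(y_k)\,e^{(y_k+L/2-2\epsilon)^2/2}
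\end{equation}
has period $L$.

We next check the energies. The terms of $g$ have disjoint supports, and the term $k=0$ is $\phi_\epsilon(x+x_0)$, so $\mathcal N\ge1$. For $|y_k|\le\epsilon$, the exponential factor in (\ref{eqn:comb}) is at most $e^{-|k|L\epsilon}$. The terms with $k\ne0$ therefore contribute to $\langle q^2+p^2\rangle$ at most
\begin{equation}
\sum_{k\ne0}e^{-2|k|L\epsilon}\Big[(x_0+|k|L+\epsilon)^2+(\Vert\phi'\Vert/\epsilon+|k|L)^2\Big].
\end{equation}
This tends to zero, since $L\epsilon$ is of order $E^{1/3}$. The term $k=0$ contributes at most $x_0^2+\epsilon^2+\Vert\phi'\Vert^2/\epsilon^2=2E+\epsilon^2$, and the same bound holds for $f$. Since $\hat n=(q^2+p^2-1)/2$, both energies are below $E$ when $E$ is large.

The state $f$ is supported on $q\ge x_0-\epsilon$, and $x_0-\epsilon-x_c=2x_0-3\epsilon+L/2$. Lemma 3 gives
\begin{equation}
\perr\le\tfrac12e^{2\kappa L^2-2L(2x_0-3\epsilon)}=\tfrac12e^{-(2x_0-3\epsilon)^2/2\kappa}=e^{-4E/\kappa+\mathcal{O}(E^{1/3})}.
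\end{equation}
Finally, each energy can be raised to exactly $E$ by displacing that state in $p$. This leaves the $q$ distribution of $f$ unchanged, and it conjugates $\Pi$ by a unitary that commutes with $A$. The bound is unaffected. $\square$

\section{Calculation of the exponent of $p^G_{\min}$\label{sec:gauss}}

By (\ref{eqn:largeE}) and Lemma 2, Gaussian states minimize the output fidelity to leading order among all states. We now show that they do not minimize the error probability.

Consider $Q(s)=\tr\,\sigma_1^s\sigma_2^{1-s}$, with $0<s<1$, for Gaussian states $\sigma_j$ with covariance matrices $W_j$ and mean difference $\delta$. The state $\sigma_j^s/\tr\,\sigma_j^s$ is Gaussian. Its covariance matrix $W_j(s)$ is obtained by replacing each symplectic eigenvalue $\coth\beta$ in the Williamson form of $W_j$ by $\coth s\beta$, where $\beta=\infty$ for a pure mode. Consequently \cite{pirandola},
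\begin{equation}
Q(s)=Q_0(s)\,e^{-\delta^T[W_1(s)+W_2(1-s)]^{-1}\delta},\qquad Q_0(s)=\frac{\tr\,\sigma_1^s\ \tr\,\sigma_2^{1-s}}{\sqrt{\det\frac12[W_1(s)+W_2(1-s)]}}.\label{eqn:chernoff}
\end{equation}
For any two states, $Q(s)\ge F$ \cite{ansv}. Applied to the centered states, this gives $Q_0(s)\ge F_0$.

\textbf{Lemma 4.} \textit{If $W_1,W_2$ are the output covariance matrices of two pure Gaussian inputs, then for all $0<s<1$,}
\begin{equation}
W_1(s)+W_2(1-s)\ge v_*I,\qquad v_*:=\min\{1+\gamma,\,4\gamma\}.
\end{equation}

\textbf{Proof.} Put $s_0=\min\{\gamma,1/2\}$. We claim that every such output satisfies
\begin{equation}
W(s)\ge\max\big\{\gamma,\ \min\{1,s_0/s\}\big\}\,I.\label{eqn:claim}
\end{equation}
By the Euler decomposition, a pure input is a product of single-mode squeezed states up to a passive unitary. It suffices to treat one mode. An unsqueezed mode has $W(s)=I$. For a squeezed mode, write $W=\coth\beta\,\mathrm{diag}(e^{-r},e^r)$ with $r>0$. The smallest eigenvalue of $W(s)$ is $e^{-r}\coth s\beta$. It is at least $\gamma$, because $W(s)\ge W\ge\gamma I$.

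Purity of the input means $\det(W-\gamma I)=\eta^2$. With $\theta=2s_0\le1$, this gives
\begin{equation}
\cosh r-\tanh\beta=\frac1{\gamma\sinh2\beta}\le\frac1{\theta\sinh\beta\cosh\beta}\le\frac{\cosh(1-\theta)\beta}{\sinh\theta\beta\,\cosh\beta}=\coth\theta\beta-\tanh\beta,
\end{equation}
where we used $\sinh\theta\beta\le\theta\sinh\beta$. Thus $\cosh r\le\coth2s_0\beta$, which is equivalent to $e^{-r}\ge\tanh s_0\beta$. Since $\tanh$ is increasing and concave on $[0,\infty)$, we have $\tanh s_0\beta/\tanh s\beta\ge\min\{1,s_0/s\}$. This proves (\ref{eqn:claim}).

By symmetry, assume $s\le1/2$. If $s\le s_0$, then (\ref{eqn:claim}) bounds the sum below by $1+\gamma$. Otherwise $s_0=\gamma<s$, and the sum is bounded below by $\gamma/s+\gamma/(1-s)\ge4\gamma$. $\square$

The quantum Chernoff theorem concerns many copies of a fixed pair, whereas our pair changes with $E$. The following single-copy version is proved in the Appendix.

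\textbf{Lemma 5.} \textit{If two Gaussian states of any number of modes satisfy $Q(s)\ge e^{-C}$ for all $0<s<1$, where $C>16$, then $\perr\ge\frac14e^{-C-4C^{3/4}}$.}

\textbf{Theorem 3.} \textit{Let $0<\eta<1$. As $E\to\infty$,}
\begin{equation}
-\log p^G_{\min}(E,\eta)=\xi_GE+\mathcal{O}(E^{3/4}),\qquad\xi_G=\max\Big\{\frac{8\eta}{2-\eta},\frac{2\eta}{1-\eta}\Big\}.
\end{equation}
\textit{For $\eta\ge2/3$, the exponent is attained by the pair of Theorem 1. For $\eta\le2/3$, it is attained by one coherent state and one squeezed state.}

\textbf{Proof.} Note that $\xi_G=8\eta/v_*$ and $v_*\le2$. For pure inputs, Lemma 1 gives $-\log Q_0(s)\le\eta\Tr(\bar V-I)$. By Lemma 4 and Eq.~(\ref{eqn:energy}),
\begin{equation}
-\log Q(s)\le\eta\Tr(\bar V-I)+\frac{\eta}{v_*}\Vert m_1-m_2\Vert^2\le\xi_G\,\frac{E_1+E_2}{2}.
\end{equation}
So Lemma 5 applies with $C=17+\xi_G(E_1+E_2)/2$. Mixed inputs are mixtures of pure Gaussian states, as in the proof of Theorem 1. Since $\perr$ is jointly concave and $C\mapsto e^{-C-4C^{3/4}}$ is convex and decreasing, the same bound holds for them. Hence $-\log p^G_{\min}\le\xi_GE+\mathcal{O}(E^{3/4})$.

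For the pair of Theorem 1, homodyne detection of $q$ gives normal outcomes with means $\pm\sqrt\eta\,x_E$ and variance $(\eta/d_E+\gamma)/2$. Deciding by the sign gives
\begin{equation}
\perr\le\tfrac12e^{-\eta x_E^2/(\eta/d_E+\gamma)}=\tfrac12e^{(1-d_E^2)/2}=e^{-2\eta E/(1-\eta)+\mathcal{O}(\sqrt E)}.
\end{equation}
Alternatively, take a coherent state with mean $(-\sqrt{2E},0)$, and a state of energy $E$ with covariance matrix $\mathrm{diag}(E^{-1/2},E^{1/2})$ and mean $(x,0)$, where $x=\sqrt{2E}-\mathcal{O}(1)$. Projecting onto the coherent output gives $\perr\le F/2$. By (\ref{eqn:gaussfid}),
\begin{equation}
\perr\le\tfrac12\exp\Big[-\frac{\eta(\sqrt{2E}+x)^2}{2-\eta+\eta E^{-1/2}}\Big]=e^{-8\eta E/(2-\eta)+\mathcal{O}(\sqrt E)}.
\end{equation}
The two exponents cross at $\eta=2/3$. $\square$

The asymmetry below $\eta=2/3$ is necessary. For pure isocovariant inputs, convexity of $\coth$ and (\ref{eqn:claim}) give
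\begin{equation}
W(s)+W(1-s)\ge2W(1/2)\ge\min\{2,4\gamma\}\,I.
\end{equation}
A mixed isocovariant pair is a mixture of pure isocovariant pairs. The proof of Theorem 3 therefore limits the exponent of isocovariant pairs to $\max\{4\eta,2\eta/(1-\eta)\}$, which is less than $\xi_G$ for $\eta<2/3$. Isocovariance, which is optimal for the fidelity at every $\eta$, fails for the trace distance once more than one third of the light is lost.

\section{Applications\label{sec:appl}}

Theorem 2 fixes the energy cost of a reliable bit. Error probability $p$ requires
\begin{equation}
E\ge\frac{1-\eta}{4\eta}\log\frac1{4p}
\end{equation}
photons, regardless of the states, the receiver and the number of modes. This many photons suffice to leading order as $p\to0$. Antipodal coherent states have exponent $4\eta$ per photon, so the largest possible saving over them is the factor $1/(1-\eta)$. Gaussian states realize only part of it. At $\eta=1/2$, the exponents of antipodal coherent states, of the best Gaussian pair and of the best pair are $2$, $8/3$ and $4$. For every $\eta\ge2/3$, non-Gaussian signals exactly double the best Gaussian exponent.

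Lemma 2 also limits decoherence. Exchanging the output and the environment in (\ref{eqn:uhlmann}) shows that any two unit vectors satisfy
\begin{equation}
\Vert\Phi_\eta(\ket{\psi_1}\bra{\psi_2})\Vert_1\ge\exp\Big[-\frac{1-\eta}{2\eta}\big(\sqrt{E_1}+\sqrt{E_2}\big)^2\Big].
\end{equation}
By Theorem 1, the constant cannot be improved. In this measure, superpositions of oppositely displaced squeezed states are, to leading order, the most fragile superpositions of a given energy.

Finally, every phase-insensitive Gaussian channel is a pure loss channel followed by an amplifier \cite{garcia}. By data processing, all of our lower bounds on $F$ and $\perr$ hold for such a channel, with $\eta$ the transmissivity of the first stage. We do not claim that they are sharp in that setting.

\section{Conclusion}

We have found the Gaussian pairs of minimal output fidelity for every energy, transmissivity and number of modes, which includes the solution of the multimode problem of Ref.~\cite{volkoff}. For the trace distance after loss, the optimal error exponent per photon is $4\eta/(1-\eta)$ over all states, and $\max\{8\eta/(2-\eta),2\eta/(1-\eta)\}$ over Gaussian states. A single mode suffices in every case.

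Three questions remain open. First, for $\eta<1$ we have determined $p_{\min}$ and $p^G_{\min}$ only to leading exponential order, and we do not know whether the $E^{1/3}$ correction in (\ref{eqn:thm2b}) is necessary. Second, the signal (\ref{eqn:comb}) relies on exponentially small side peaks and on an exact support property of the output. The optimal exponent with thermal noise, which destroys that property, is not known. Third, it would be useful to realize the measurement of Lemma 3 with optical components.

\section{Appendix}

Here we prove Lemma 5. We combine the Nussbaum--Szko{\l}a distributions \cite{ns} with the tilting argument of Shannon, Gallager and Berlekamp \cite{sgb}. The variance is controlled by the absence of complex zeros of $Q$.

Let $\sigma_1=\sum_i\lambda_i\ket{a_i}\bra{a_i}$ and $\sigma_2=\sum_j\mu_j\ket{b_j}\bra{b_j}$ in orthonormal bases. Put $P_1(i,j)=\lambda_i|\langle a_i|b_j\rangle|^2$ and $P_2(i,j)=\mu_j|\langle a_i|b_j\rangle|^2$. Then \cite{ns}
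\begin{equation}
\perr\ge\tfrac14\sum\min\{P_1,P_2\},\qquad Q(s)=\sum P_1^sP_2^{1-s},
\end{equation}
where the sums run over the common support. The second sum extends holomorphically to the strip $0<\mathrm{Re}\,s<1$, where $|Q|\le1$.

Formula (\ref{eqn:chernoff}) also extends to the strip, and it shows that $Q$ has no zeros there. Indeed, $\tr\,\sigma_1^s=\prod_k(1-e^{-2\beta_k})^s/(1-e^{-2s\beta_k})$ is finite and nonzero, and likewise $\tr\,\sigma_2^{1-s}$. Moreover, $\mathrm{Re}\coth s\beta>0$. The complex symmetric matrix $W_1(s)+W_2(1-s)$ thus has positive definite real part and is invertible.

Consequently $K=\log Q$ is holomorphic on the strip, with $\mathrm{Re}\,K\le0$. On $(0,1)$ it is real and convex, and $-C\le K\le0$. Let $\tau=C^{-1/4}<1/2$, and let $s$ minimize $K$ on $[\tau,1-\tau]$. Carath\'eodory's bound on the Taylor coefficients of a function with nonpositive real part, applied to the disc of radius $\tau$ about $s$, gives
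\begin{equation}
K''(s)\le4|K(s)|/\tau^2\le4C/\tau^2.
\end{equation}

Under the probability distribution $P_1^sP_2^{1-s}/Q(s)$, the variable $\Theta=\log(P_1/P_2)$ has mean $K'(s)$ and variance $K''(s)$. The function $k(x)=\max\{sx,(s-1)x\}$ is $1$-Lipschitz, and $\min\{P_1,P_2\}=P_1^sP_2^{1-s}e^{-k(\Theta)}$. Jensen's inequality gives
\begin{equation}
\log\sum\min\{P_1,P_2\}\ge K(s)-\mathbb{E}\,k(\Theta)\ge-C-k(K'(s))-2\sqrt C/\tau.
\end{equation}
If $s$ is an interior point, then $K'(s)=0$. If $s=\tau$, then convexity gives $0\le K'(s)\le C/(1-\tau)$, so $k(K'(s))\le2\tau C$. The case $s=1-\tau$ is symmetric. In all cases the right side is at least $-C-4C^{3/4}$. $\square$

\end{document}
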